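# A short proof that weighted extremal Kähler metrics have coercive Mabuchi energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apostolov, Jubert and Lahdili proved that the existence of a weighted extremal Kähler metric makes the weighted Mabuchi energy coercive modulo a maximal complex torus. We give a direct proof that uses only smooth potentials and the $C^{1,1}$ geodesics between them. It needs no finite energy theory, no regularity of weak minimizers and no uniqueness theorem. It also gives a stronger inequality, with no additive constant.

## 1. Introduction

### Setting

Let $(X,\omega)$ be a compact connected Kähler manifold of complex dimension $m$. Let $T$ be a compact torus in the reduced automorphism group $\mathrm{Aut}_r(X)$ that preserves $\omega$. Fix a moment map $\mu_0:X\to\mathfrak t^*$, with image the polytope $P$. Fix smooth functions $v,w$ on $\mathfrak t^*$ with $v>0$ on $P$.

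Let $\mathcal H$ be the set of smooth $T$-invariant functions $\varphi$ with $\omega_\varphi:=\omega+dd^c\varphi>0$. The moment map of $\omega_\varphi$ with image $P$ is $\mu_\varphi=\mu_0+d^c\varphi|_{\mathfrak t}$. We write $\beta^{[k]}=\beta^k/k!$ and
$$
\mathrm{MA}(\varphi)=\omega_\varphi^{[m]},\qquad \nu=\omega^{[m]},\qquad V=\int_X\nu,\qquad
\Delta_\varphi h=\frac{dd^ch\wedge\omega_\varphi^{[m-1]}}{\omega_\varphi^{[m]}},\qquad \Delta=\Delta_0 .
$$
In a basis $(\xi_i)$ of $\mathfrak t$, Lahdili's weighted scalar curvature [L1] is
$$
\mathrm{Scal}_v(\omega_\varphi)=v(\mu_\varphi)\,\mathrm{Scal}(\omega_\varphi)-2\Delta_\varphi\big(v(\mu_\varphi)\big)+\sum_{i,j}v_{,ij}(\mu_\varphi)\,g_\varphi(\xi_i,\xi_j).
$$
Put $S(\varphi)=w(\mu_\varphi)-\mathrm{Scal}_v(\omega_\varphi)$. The weighted Mabuchi energy $M$, the Monge–Ampère energy $E$ and Aubin's functional $J$ are defined by $M(0)=E(0)=0$ and
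$$
dM_\varphi(\dot\varphi)=\int\dot\varphi\,S(\varphi)\,\mathrm{MA}(\varphi),\qquad
dE_\varphi(\dot\varphi)=\int\dot\varphi\,\mathrm{MA}(\varphi),\qquad
J(\varphi)=\int\varphi\,\nu-E(\varphi).
$$

Let $K$ be the identity component of the group of isometries of $\omega$ that lie in $\mathrm{Aut}_r(X)$ and commute with $T$. Let $G=K^{\mathbb C}\subset\mathrm{Aut}_r(X)$. If $T$ is a maximal torus of $\mathrm{Aut}_r(X)$, then it is a central maximal torus of the compact connected group $K$, so $K=T$ and $G=T^{\mathbb C}$. For $\sigma\in G$, let $\varphi^\sigma$ be a potential of $\sigma^*\omega_\varphi$, and set
$$
J_G(\varphi)=\inf_{\sigma\in G}J(\varphi^\sigma).
$$

**Theorem.** *Suppose that $\mathrm{Scal}_v(\omega)=w(\mu_0)$. Then there is $\lambda>0$ such that*
$$
M(\varphi)\ \ge\ \lambda\,J_G(\varphi)\qquad\text{for all }\varphi\in\mathcal H .
$$

Taking $T$ maximal and $w=\ell^{\rm ext}_{v,w_0}w_0$ gives [AJL, Theorem 1], which asserts that $M\ge\lambda J_{T^{\mathbb C}}-\delta$ for some $\lambda,\delta>0$. The variant for non-maximal $T$ stated in [AJL] also follows, because $G$ lies in the identity component of the centralizer of $T$.

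### Previous results

For Kähler–Einstein metrics, coercivity is due to Tian [T2], Phong–Song–Sturm–Weinkove [PSSW] and, for general automorphism groups, Darvas–Rubinstein [DR]. Berman–Darvas–Lu [BDL] proved it for constant scalar curvature metrics. Apostolov–Jubert–Lahdili [AJL] proved the weighted case. Their proof has four steps:

1. Extend $M$ to Darvas's completion $(\mathcal E^1,d_1)$, using auxiliary fibrations and polynomial approximation of the weights.
2. Prove convexity and compactness for the extension, using weighted Monge–Ampère equations [HL] and the compactness theory of [BBEGZ].
3. Prove that weak minimizers are smooth, by the finite energy continuity method of [BDL].
4. Apply the uniqueness theorem of [L2] and the coercivity principle of [DR].

Boucksom–Jonsson–Trusiani [BJT] have since recast the weighted formalism in terms of equivariant forms, and they quote the coercivity theorem from [AJL]. As far as I know, the route through weak minimizers is still the one in use. For example, Futaki–Shi [FS] follow it for coupled metrics.

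### What is new

The proof below uses none of these four steps. It rests on a local estimate $M\ge\lambda_0J_G$ near $\omega$, obtained by comparing an upper and a lower bound for one twisted energy (Section 4). Convexity then makes the estimate global (Section 5). The only infinite-dimensional compactness argument is an application of Rellich's theorem.

The inequality with $\delta=0$ also appears to be new in this generality. On the round sphere it is akin to the known stability estimates for Onofri's inequality [CLT]. Uniqueness modulo $G$ becomes a corollary.

The one deep input is the convexity of $M$ along $C^{1,1}$ geodesics [BB, L2]. This predates [AJL] and is an input there as well.

Several ideas are borrowed. Perturbing by a twisted energy and using an approximate critical point comes from Bando–Mabuchi [BM] and Berman–Berndtsson [BB]. Choosing the twisting form close to the potential under study comes from [BDL]. Playing entropy against exponential integrability goes back to Tian's $\alpha$-invariant [T1]; see also [BBEGZ]. Section 5 adapts an argument of [DR], with an explicit substitute for $d_1$.

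## 2. Quoted results

From now on $S(0)=0$. The normalizing constant $c_{v,w}$ of [L1, L2] then equals $1$, and $M$ is unchanged by adding constants to $\varphi$. Norms $\|\cdot\|_q$ refer to $\omega$ and $\nu$.

Let $a\in C^\infty(\mathfrak t^*)$. Let $\theta$ be a closed invariant real $(1,1)$-form with a moment map $\mu_\theta$, meaning that $\iota_\xi\theta=-d\langle\mu_\theta,\xi\rangle$ for $\xi\in\mathfrak t$. There are functionals $E_a$ and $E_a^\theta$ on $\mathcal H$, vanishing at $0$, with
$$
(dE_a)_\varphi(\dot\varphi)=\int\dot\varphi\,a(\mu_\varphi)\,\omega_\varphi^{[m]},\qquad
(dE_a^\theta)_\varphi(\dot\varphi)=\int\dot\varphi\Big(a(\mu_\varphi)\,\theta\wedge\omega_\varphi^{[m-1]}+\langle da(\mu_\varphi),\mu_\theta\rangle\,\omega_\varphi^{[m]}\Big);
$$
see [L1]. We write $E^\theta=E_1^\theta$.

**(A) Chen–Tian formula** [L1, Theorem 5]. Let $f_\varphi=\mathrm{MA}(\varphi)/\nu$, and let $\rho$ be the Ricci form of $\omega$, with moment map $-\frac12\Delta\mu_0$. Then
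$$
M(\varphi)=\int f_\varphi\log f_\varphi\;v(\mu_\varphi)\,\nu-2E_v^\rho(\varphi)+E_w(\varphi).
$$
For any $u\in\mathcal H$, the same formula with base metric $\omega_u$ computes $M(u+\varphi)-M(u)$.

**(B) Linearization** [L1, §2 and Appendix B]. The derivative of $S$ at the solution $0$ is
$$
L=2(\nabla^-d)^*\,v(\mu_0)\,\nabla^-d ,
$$
where $\nabla^-d$ is the $(2,0)+(0,2)$ part of the Hessian. This operator is elliptic and self-adjoint on $L^2(\nu)$. Its kernel on invariant functions is the space $\mathfrak h$ of invariant Killing potentials. So $Lz=g$ has a smooth invariant solution whenever $g$ is smooth, invariant and orthogonal to $\mathfrak h$.

**(C) Geodesics and convexity.** Let $\mathcal H^{1,1}$ be the set of invariant $C^{1,1}$ functions with $\omega_\varphi\ge0$. Integrating along the segment $t\varphi$ gives explicit formulas for $E_a$ and $E_a^\theta$. These formulas and (A) extend all our functionals to $\mathcal H^{1,1}$.

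Any $u,\varphi\in\mathcal H$ are joined by a weak geodesic $(\varphi_t)_{0\le t\le1}$ in $\mathcal H^{1,1}$, which is $C^{1,1}$ on $X\times[0,1]$ [C, CTW]. Along it:

- $E$ is affine, and $E^\chi$ is convex for every invariant Kähler form $\chi$ [L2, §3];
- $M$ is convex [L2, Theorem 1], extending [BB].

The geodesic satisfies the standard bounds
$$
\varphi-(1-t)\sup(\varphi-u)\ \le\ \varphi_t\ \le\ (1-t)u+t\varphi. \tag{1}
$$
The first holds by the maximum principle, since the left side is a subgeodesic lying below the boundary data. The second holds by convexity in $t$.

(The papers [L1, L2] assume $m\ge2$. For $m=1$, apply (A)–(C) to the product of $X$ with a flat elliptic curve.)

**(D) Hörmander's lemma** [H, Theorem 4.4.5]. If $g$ is plurisubharmonic on the unit ball $B_1\subset\mathbb C^m$, with $g(0)=0$ and $g<1$, then $\int_{B_{1/2}}e^{-g}\le C_m$.

### Elementary identities

Taylor's formula for $t\mapsto E(t\varphi)$ gives
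$$
J(\varphi)=\int_0^1(1-t)\int_X d\varphi\wedge d^c\varphi\wedge\omega_{t\varphi}^{[m-1]}\,dt
=\sum_{j=0}^{m-1}c_j\int d\varphi\wedge d^c\varphi\wedge\omega^j\wedge\omega_\varphi^{m-1-j}, \tag{2}
$$
with constants $c_j>0$. Hence $J\ge0$ and $\|d\varphi\|_2^2\le CJ(\varphi)$. By Poincaré's inequality,
$$
\|\varphi\|_{W^{1,2}}^2\le CJ(\varphi)\qquad\text{if }\int\varphi\,\nu=0. \tag{3}
$$
Since $dJ_\varphi=\nu-\mathrm{MA}(\varphi)$, both $J$ and $J_G$ are $2V$-Lipschitz for the sup norm. Aubin's functional with base metric $\omega_u$ is
$$
J_u(\varphi)=\int(\varphi-u)\,\mathrm{MA}(u)-E(\varphi)+E(u)\ \ge 0 .
$$
It depends only on the pair $(\omega_u,\omega_\varphi)$, and it is unchanged when both forms are pulled back by the same $\sigma\in G$.

For $\psi\in\mathcal H$, define the *twisted energy* $F_\psi=E^{\omega_\psi}-mE$. It is convex along geodesics by (C), and
$$
F_\psi(\varphi)=\int(\psi-\varphi)\big(\mathrm{MA}(\varphi)-\nu\big)-J(\varphi). \tag{4}
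$$
Indeed, both sides vanish at $\varphi=0$ and have differential $\Delta_\varphi(\psi-\varphi)\,\mathrm{MA}(\varphi)$.

### Smoothing

*Every $\varphi\in\mathcal H^{1,1}$ is a $C^1$ limit of potentials in $\mathcal H$ along which all the functionals above converge.*

To see this, mollify $\varphi$ in charts, patch with a partition of unity, and average over $T$. The resulting $\varphi_k$ converge to $\varphi$ in $C^1$. The forms $dd^c\varphi_k$ are uniformly bounded and converge to $dd^c\varphi$ in $L^1$. The terms containing derivatives of the partition of unity have sum tending uniformly to $0$, so $\omega_{\varphi_k}\ge-o(1)\,\omega$. After multiplication by suitable constants tending to $1$, the $\varphi_k$ lie in $\mathcal H$. Along a subsequence, dominated convergence applies to the explicit formulas.

## 3. Four lemmas

Define the entropy
$$
\mathrm{Ent}(\varphi)=\int(f_\varphi\log f_\varphi-f_\varphi+1)\,\nu .
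$$
Its integrand is nonnegative. The first lemma contains the only computation with weights that we need.

**Lemma 1.** *Let $R$ be $E_a$ or $E_a^\theta$. There is a constant $C$ such that, for all $\varphi\in\mathcal H$,*
$$
|R(\varphi)-dR_0(\varphi)|\le CJ(\varphi),\qquad
M(\varphi)\ge dM_0(\varphi)+(\min_Pv)\,\mathrm{Ent}(\varphi)-CJ(\varphi).
$$
*The same statements hold with any $\omega_u$, $u\in\mathcal H$, as base metric.*

*Proof.* We will not use that the base metric solves the equation, so the last sentence needs no separate argument.

Let $\beta$ be a closed invariant real $(1,1)$-form, not necessarily positive, with moment map $\mu_\beta$. Then $\beta_t=\beta+t\,dd^c\varphi$ has moment map $n_t=\mu_\beta+t\,d^c\varphi|_{\mathfrak t}$. The form $d^c\varphi\wedge\beta_t^{[m]}$ vanishes for degree reasons. Contracting it with $\xi\in\mathfrak t$ gives
$$
d^c\varphi(\xi)\,\beta_t^{[m]}=d\langle n_t,\xi\rangle\wedge d^c\varphi\wedge\beta_t^{[m-1]}.
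$$
Therefore
$$
\frac d{dt}\Big(a(n_t)\beta_t^{[m]}\Big)=d\Big(a(n_t)\,d^c\varphi\wedge\beta_t^{[m-1]}\Big), \tag{5}
$$
and by Stokes' theorem
$$
\frac d{dt}\int\varphi\,a(n_t)\beta_t^{[m]}=-\int a(n_t)\,d\varphi\wedge d^c\varphi\wedge\beta_t^{[m-1]} .
$$
Take $\beta=\omega+\tau\theta$ and $\mu_\beta=\mu_0+\tau\mu_\theta$. At $\tau=0$, this identity and its $\tau$-derivative read
$$
\begin{aligned}
\frac{d^2}{dt^2}E_a(t\varphi)&=-\int a(\mu_{t\varphi})\,d\varphi\wedge d^c\varphi\wedge\omega_{t\varphi}^{[m-1]},\\
\frac{d^2}{dt^2}E_a^\theta(t\varphi)&=-\int d\varphi\wedge d^c\varphi\wedge\Big(a(\mu_{t\varphi})\,\theta\wedge\omega_{t\varphi}^{[m-2]}+\langle da(\mu_{t\varphi}),\mu_\theta\rangle\,\omega_{t\varphi}^{[m-1]}\Big),
\end{aligned}
$$
where the term with exponent $m-2$ is absent if $m=1$. For $0\le t\le1$ we have $\mu_{t\varphi}(X)=P$ and $0\le\omega_{t\varphi}\le\omega+\omega_\varphi$. Also $-C\omega\le\theta\le C\omega$. By (2), both second derivatives are at most $CJ(\varphi)$ in absolute value. This proves the first inequality.

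By (5), $\int v(\mu_\varphi)f_\varphi\,\nu=\int v(\mu_0)\,\nu$. So the first term in (A) equals
$$
\int(f_\varphi\log f_\varphi-f_\varphi+1)\,v(\mu_\varphi)\,\nu+\int\big(v(\mu_0)-v(\mu_\varphi)\big)\nu .
$$
By Taylor's formula for $v$ on the convex set $P$, the last integral is a linear function of $\varphi$ plus $O(\|d\varphi\|_2^2)$. Thus (A) gives
$$
M(\varphi)=\int(f_\varphi\log f_\varphi-f_\varphi+1)\,v(\mu_\varphi)\,\nu+\Lambda(\varphi)+O(J(\varphi)),
$$
with $\Lambda$ linear. If $\varphi$ is replaced by $t\varphi$, the first and last terms on the right are $O(t^2)$. Hence $\Lambda=dM_0$, and the second inequality follows. ∎

The next lemma says that an almost critical point is almost a minimizer.

**Lemma 2.** *Let $\psi,u,\varphi\in\mathcal H$ and $s\ge0$. Put $N=M+sF_\psi$ and $\gamma=S(u)+s\Delta_u(\psi-u)$, so that $dN_u=\gamma\,\mathrm{MA}(u)$. Then*
$$
N(\varphi)\ge N(u)-\|\gamma\|_\infty\Big(2\int|\varphi-u|\,\mathrm{MA}(u)+E(u)-E(\varphi)\Big).
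$$

*Proof.* Let $\varphi_t$ be the geodesic from $u$ to $\varphi$, and put $x_t=\varphi_t-u$. Lemma 1 with base $\omega_u$ applies to $\varphi_t$ by smoothing. Together with the convexity of $N$, it gives
$$
t\big(N(\varphi)-N(u)\big)\ge N(\varphi_t)-N(u)\ge-\|\gamma\|_\infty\int|x_t|\,\mathrm{MA}(u)-CJ_u(\varphi_t),
$$
with $C$ independent of $t$. The geodesic is $C^{1,1}$, so $|dx_t|=O(t)$ and $\omega_{\varphi_t}$ is uniformly bounded. By (2), $J_u(\varphi_t)=O(t^2)$.

By (1), $x_t\le t|\varphi-u|$, and hence $|x_t|\le2t|\varphi-u|-x_t$. Since $J_u(\varphi_t)\ge0$ and $E$ is affine along the geodesic, $\int x_t\,\mathrm{MA}(u)\ge t(E(\varphi)-E(u))$. Therefore
$$
\int|x_t|\,\mathrm{MA}(u)\le t\Big(2\int|\varphi-u|\,\mathrm{MA}(u)+E(u)-E(\varphi)\Big).
$$
Insert this above, divide by $t$, and let $t\to0$. ∎

Taking $s=0$ and $u=0$ gives the known bound $M\ge0$.

It follows in the usual way that *$M$ is $G$-invariant*. Let $\sigma\in G$. Since $\sigma$ commutes with $T$, the map $\mu_\varphi\circ\sigma$ is the moment map of $\sigma^*\omega_\varphi$ with image $P$. So $S(\varphi^\sigma)=S(\varphi)\circ\sigma$. Thus $\varphi\mapsto M(\varphi^\sigma)-M(\varphi)$ has zero differential and equals a constant $c$. Then $kc=M(0^{\sigma^k})\ge0$ for all $k\in\mathbb Z$, so $c=0$.

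Call a smooth invariant function $g$ *balanced* if $\int h\,\Delta g\,\nu=0$ for all $h\in\mathfrak h$. This is a linear condition. By (B), it allows us to solve $Lz=-\Delta g$.

**Lemma 3.** *The functional $J$ attains its minimum on every $G$-orbit in $\mathcal H$, and every such minimizer is balanced.*

*Proof.* For $h\in\mathfrak h$, let $\sigma^h_t\in G$ be the flow of $\operatorname{grad}h$. Since $\mathcal L_{\operatorname{grad}h}\,\omega=dd^ch$, we have $(\sigma_t^h)^*\omega=\omega_{u_t}$ with $u_t=\int_0^th\circ\sigma^h_\tau\,d\tau$. A change of variables gives $\frac d{dt}E(u_t)=\int h\,\nu$. Hence
$$
\frac{d^2}{dt^2}J(u_t)=\int|dh|^2\circ\sigma_t^h\;\nu>0
$$
unless $h$ is constant. So $j(h):=J(u_1)$ is a continuous nonnegative function on the finite-dimensional space $\mathfrak h/\mathbb R$, which vanishes at $0$ and is strictly convex on each ray from $0$. Thus $j(h)\ge c|h|$ for $|h|\ge1$, with $c>0$.

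The Lie algebra of $K$ consists of the Hamiltonian vector fields of elements of $\mathfrak h$. By the polar decomposition, each $\sigma\in G$ is $k\circ\sigma_1^h$ with $k\in K$ and $h\in\mathfrak h$. Then $\varphi^\sigma=u_1+\varphi\circ\sigma$ up to a constant, so
$$
J(\varphi^\sigma)\ge j(h)-2V\|\varphi\|_\infty .
$$
As $K$ is compact, the minimum is attained.

If $\varphi$ is a minimizer, then $J(\varphi^{\sigma^h_{-t}})=J_{u_t}(\varphi)$ has derivative zero at $t=0$. By the formula for $J_u$, this derivative is $\int\varphi\,\Delta h\,\nu=\int h\,\Delta\varphi\,\nu$. ∎

**Lemma 4.** *For each $b>0$ there are $r,B>0$ such that $\int e^{b|\varphi|}\nu\le B$ for all $\varphi\in\mathcal H$ with $\int\varphi\,\nu=0$ and $J(\varphi)\le r$.*

*Proof.* Let $g$ be plurisubharmonic on $B_1$ with $\|g\|_{L^1(B_1)}\le\kappa$, where $\kappa=\kappa(m)$ is small. Then $g<\frac12$ on $B_{3/4}$ by the sub-mean inequality, and $g(z)>-\frac12$ at some $z\in B_{1/8}$. Apply (D), rescaled, to $g-g(z)$ on the ball of radius $\frac12$ about $z$. This gives $\int_{B_{1/8}}e^{|g|}\le C'_m$.

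By shrinking and rescaling coordinates, each point of $X$ is the centre of a chart $B_1$ on which $\omega=dd^c\pi$, with $\pi$ bounded and $\|b\pi\|_{L^1(B_1)}\le\kappa/2$. Finitely many of the corresponding balls $B_{1/8}$ cover $X$. If $r$ is small, (3) gives $\|b\varphi\|_{L^1(B_1)}\le\kappa/2$ in each of these charts. Now take $g=b(\pi+\varphi)$. ∎

## 4. The local estimate

**Proposition 5.** *There are $r,\lambda_0>0$ such that $M(\varphi)\ge\lambda_0J(\varphi)$ for all balanced $\varphi\in\mathcal H$ with $J(\varphi)\le r$.*

The idea is as follows. By (4), $F_\psi(\varphi)$ is close to $-J(\varphi)$ when $\psi$ is close to $\varphi$, up to an entropy error. When $\psi$ is balanced, $M+sF_\psi$ has a lower bound of order $s^2$. The constant in that bound depends on derivatives of $\psi$, so we choose $\psi$ among multiples of finitely many fixed functions.

*Proof.* **Step 1: choices independent of $\varphi$.** Since $dM_0=0$ and $M\ge0$, Lemma 1 gives $p>0$ with
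$$
\mathrm{Ent}\le\frac p4\,(M+J)\qquad\text{on }\mathcal H. \tag{6}
$$
Take $r\le1$ and $B$ from Lemma 4 with $b=(m+1)p$. Choose $\eta>0$ with
$$
p\,e^pB^{1/(m+1)}\eta^2\le\tfrac14 .
$$

Let $\Sigma$ be the set of functions $\varphi/\sqrt{J(\varphi)}$, where $\varphi\in\mathcal H$ is balanced, nonzero and of mean zero. By (3), $\Sigma$ is bounded in $W^{1,2}$. The exponent $q=2(m+1)/m$ is subcritical in real dimension $2m$. By Rellich's theorem, there are $g_1,\dots,g_n\in\Sigma$ such that every element of $\Sigma$ is within $\eta$ of some $g_i$ in $L^q$.

Each $g_i$ is smooth and balanced, so (B) provides smooth invariant functions $z_i$ with
$$
Lz_i+\Delta g_i=0. \tag{7}
$$
Decrease $r$ so that $\varepsilon g_i\in\mathcal H$ and $|\varepsilon g_i|\le1$ for all $i$ and all $0\le\varepsilon\le\sqrt r$. Choose $s_0\in(0,1]$ so that $\omega_{\tau z_i}\ge\omega/2$ for all $i$ and all $0\le\tau\le s_0$.

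Now let $\varphi$ be as in the statement. We may assume that $\int\varphi\,\nu=0$ and that $\varepsilon:=\sqrt{J(\varphi)}$ is positive. Choose $i$ so that
$$
\psi:=\varepsilon g_i\quad\text{satisfies}\quad\|\psi-\varphi\|_q\le\eta\varepsilon .
$$

**Step 2: upper bound for $F_\psi(\varphi)$.** For $x>0$ and $y\in\mathbb R$, Young's inequality $xy\le x\log x-x+e^y$ implies
$$
y(x-1)\le(x\log x-x+1)+y^2e^{|y|}.
$$
Take $x=f_\varphi$ and $y=p(\psi-\varphi)$, and integrate. Then use Hölder's inequality with exponents $\frac{m+1}m$ and $m+1$, Lemma 4, and (6):
$$
\begin{aligned}
\int(\psi-\varphi)\big(\mathrm{MA}(\varphi)-\nu\big)
&\le\frac1p\,\mathrm{Ent}(\varphi)+p\,e^p\int(\psi-\varphi)^2e^{p|\varphi|}\nu\\
&\le\frac14\big(M(\varphi)+\varepsilon^2\big)+p\,e^pB^{1/(m+1)}\|\psi-\varphi\|_q^2\\
&\le\frac14M(\varphi)+\frac12\varepsilon^2 .
\end{aligned}
$$
By (4),
$$
F_\psi(\varphi)\le\tfrac14M(\varphi)-\tfrac12\varepsilon^2. \tag{8}
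$$

**Step 3: lower bound for $M(\varphi)+sF_\psi(\varphi)$.** For $0<s\le s_0$, apply Lemma 2 with $u=s\varepsilon z_i$. There are only finitely many pairs $(g_i,z_i)$, so the implied constants below are independent of $\varphi$, $\varepsilon$ and $s$.

- Uniformly on $X$, we have $S(u)=s\varepsilon Lz_i+O(s^2\varepsilon^2)$ and $\Delta_u(\psi-u)=\varepsilon\Delta g_i+O(s\varepsilon)$. By (7), $\|\gamma\|_\infty=O(s^2\varepsilon)$.
- We have $M(u)\ge0$. By (2) and (4), $F_\psi(u)=O(s\varepsilon^2)$.
- We have $\|\varphi\|_2=O(\varepsilon)$ by (3), $E(\varphi)=-\varepsilon^2$, and $\|u\|_{C^2}=O(\varepsilon)$. So $2\int|\varphi-u|\,\mathrm{MA}(u)+E(u)-E(\varphi)=O(\varepsilon)$.

Lemma 2 therefore gives
$$
M(\varphi)+sF_\psi(\varphi)\ge-Cs^2\varepsilon^2, \tag{9}
$$
with $C>0$ independent of $\varphi$ and $s$.

**Step 4: conclusion.** Combining (8) and (9),
$$
\Big(1+\frac s4\Big)M(\varphi)\ge\Big(\frac s2-Cs^2\Big)J(\varphi).
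$$
Take $s=\min\{s_0,1/(4C)\}$ and $\lambda_0=s/5$. ∎

## 5. Proof of the theorem

By Lemma 3, Proposition 5 and the $G$-invariance of $M$,
$$
M(\varphi)\ge\lambda_0J_G(\varphi)\qquad\text{whenever }J_G(\varphi)<r. \tag{10}
$$
This holds first for $\varphi\in\mathcal H$, and then for $\varphi\in\mathcal H^{1,1}$ by smoothing. It remains to treat $\varphi\in\mathcal H$ with $J_G(\varphi)\ge r$.

For $u,u'\in\mathcal H^{1,1}$, put
$$
D(u,u')=V\sup(u'-u)-E(u')+E(u).
$$
Like $J_u(u')$, this depends only on the two forms and is unchanged when both are pulled back by $\sigma\in G$. It satisfies $D(u,u'')\le D(u,u')+D(u',u'')$, because the supremum is subadditive. Green's formula and the bound $\Delta u\ge-m$ give a constant $C_0$ such that
$$
J(u)\le D(0,u)\le J(u)+C_0\qquad\text{for all }u\in\mathcal H^{1,1}.
$$

Moving $\varphi$ in its orbit changes neither $M(\varphi)$ nor $J_G(\varphi)$. So we may assume that $\ell:=D(0,\varphi)$ satisfies
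$$
\ell\le D(0,\varphi^\sigma)+1\qquad\text{for all }\sigma\in G .
$$
Let $\varphi_t$ be the geodesic from $0$ to $\varphi$. By continuity, there is $t\in(0,1)$ with $J_G(\varphi_t)=r/2$. The first bound in (1) and the affineness of $E$ give $D(\varphi_t,\varphi)\le(1-t)\ell$. Hence, for every $\sigma\in G$,
$$
\ell-1\le D(0,\varphi^\sigma)\le D(0,\varphi_t^\sigma)+D(\varphi_t,\varphi)\le J(\varphi_t^\sigma)+C_0+(1-t)\ell .
$$
Taking the infimum over $\sigma$ gives $t\ell\le r/2+C_0+1$. By the convexity of $M$, by (10), and because $\ell\ge J_G(\varphi)$,
$$
M(\varphi)\ge\frac{M(\varphi_t)}t\ge\frac{\lambda_0r}{2t}\ge\frac{\lambda_0\,r}{r+2C_0+2}\,J_G(\varphi).
$$
Together with (10), this proves the theorem with $\lambda=\lambda_0r/(r+2C_0+2)$. ∎

**Corollary** (uniqueness; compare [BB] and [L2, Theorem 2]). *If $\varphi\in\mathcal H$ also satisfies $S(\varphi)=0$, then $\sigma^*\omega_\varphi=\omega$ for some $\sigma\in G$.*

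*Proof.* Lemma 2, with $s=0$ and $u=\varphi$, shows that $\varphi$ minimizes $M$. So $M(\varphi)=0$, and the theorem gives $J_G(\varphi)=0$. By Lemma 3, $J(\varphi^\sigma)=0$ for some $\sigma\in G$. By (2), $\varphi^\sigma$ is constant. ∎

## References

[AJL] V. Apostolov, S. Jubert, A. Lahdili, *Weighted K-stability and coercivity with applications to extremal Kähler and Sasaki metrics*, Geom. Topol. 27 (2023); arXiv:2104.09709.

[BM] S. Bando, T. Mabuchi, *Uniqueness of Einstein Kähler metrics modulo connected group actions*, Adv. Stud. Pure Math. 10 (1987).

[BB] R. Berman, B. Berndtsson, *Convexity of the K-energy on the space of Kähler metrics and uniqueness of extremal metrics*, J. Amer. Math. Soc. 30 (2017).

[BBEGZ] R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, *Kähler–Einstein metrics and the Kähler–Ricci flow on log Fano varieties*, J. Reine Angew. Math. 751 (2019).

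[BDL] R. Berman, T. Darvas, C. H. Lu, *Regularity of weak minimizers of the K-energy and applications to properness and K-stability*, Ann. Sci. Éc. Norm. Supér. 53 (2020); arXiv:1602.03114.

[BJT] S. Boucksom, M. Jonsson, A. Trusiani, *Weighted extremal Kähler metrics on resolutions of singularities*, arXiv:2412.06096.

[C] X. X. Chen, *The space of Kähler metrics*, J. Differential Geom. 56 (2000).

[CLT] L. Chen, G. Lu, H. Tang, *Sharp stability of log-Sobolev and Moser–Onofri inequalities on the sphere*, J. Funct. Anal. 285 (2023).

[CTW] J. Chu, V. Tosatti, B. Weinkove, *On the $C^{1,1}$ regularity of geodesics in the space of Kähler metrics*, Ann. PDE 3 (2017).

[DR] T. Darvas, Y. Rubinstein, *Tian's properness conjectures and Finsler geometry of the space of Kähler metrics*, J. Amer. Math. Soc. 30 (2017).

[FS] A. Futaki, J. Shi, *K-energy for the coupled constant scalar curvature Kähler equation, II: Coercivity and uniform K-stability*, arXiv:2612.17127.

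[HL] J. Han, C. Li, *On the Yau–Tian–Donaldson conjecture for generalized Kähler–Ricci soliton equations*, Comm. Pure Appl. Math. 76 (2023).

[H] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[L1] A. Lahdili, *Kähler metrics with constant weighted scalar curvature and weighted K-stability*, Proc. Lond. Math. Soc. 119 (2019); arXiv:1808.07811.

[L2] A. Lahdili, *Convexity of the weighted Mabuchi functional and the uniqueness of weighted extremal metrics*, Math. Res. Lett. 30 (2023); arXiv:2007.01345.

[PSSW] D. H. Phong, J. Song, J. Sturm, B. Weinkove, *The Moser–Trudinger inequality on Kähler–Einstein manifolds*, Amer. J. Math. 130 (2008).

[T1] G. Tian, *On Kähler–Einstein metrics on certain Kähler manifolds with $C_1(M)>0$*, Invent. Math. 89 (1987).

[T2] G. Tian, *Kähler–Einstein metrics with positive scalar curvature*, Invent. Math. 130 (1997).
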